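\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\La}{\Lambda}
\newcommand{\hLa}{\widehat{\Lambda}}

\numberwithin{equation}{section}

\begin{document}

\title[Turning numbers and Laurent positivity]{Turning numbers and Laurent
positivity: a short proof of Kontsevich's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that non-commutative cluster variables of rank two are
Laurent polynomials with non-negative integer coefficients. It covers the affine
types, first treated by Di Francesco and Kedem, and all other types at once.
We show that Kontsevich's map conserves the turning number of a word, drawn as a
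path in the plane. As a result, each cluster variable is obtained from a product
of earlier ones by erasing some of its terms.
\end{abstract}

\maketitle

\section{Introduction}

Let $x,y$ be non-commuting variables and let $\mathbb F=\C(x,y)$ be the free skew
field that they generate. For an integer $a\geq 1$, the Kontsevich map is
\begin{equation}\label{Ta}
T_a:\ (x,y)\mapsto \big(xyx^{-1},\,(1+y^a)x^{-1}\big).
\end{equation}
It is a non-commutative lift of a mutation in a cluster algebra of rank $2$
\cite{FZ}, and the positivity conjecture for those algebras lifts as follows.

\begin{conj}[Kontsevich, see \cite{DK}]\label{conj}
Let $b,c\geq 1$ and $m\geq 0$. Both components of $(T_cT_b)^m(x,y)$ are
non-commutative Laurent polynomials in $x,y$ with coefficients in $\Z_{\geq 0}$.
\end{conj}

Di Francesco and Kedem \cite{DK} proved this in the affine cases $bc=4$, for
iterates in both directions. They find a conserved quantity, deduce a linear
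recursion, and solve it by continued fractions and weighted paths. The types
$(2,2)$ and $(1,4)$ need separate computations. The latter needs two systems of
weights, and a further argument for the variables of odd index.

Usnich \cite{Us} proved the Laurent property for $b=c$, and Berenstein and Retakh
\cite{BR} gave a short proof of it for all $b,c$. Neither argument gives
positivity. Positivity was obtained for $b=c$ by Lee \cite{Lee} and by Lee and
Schiffler \cite{LS}, and for $bc\geq5$ by Rupel \cite{Ru1}, who later treated all
$bc\geq 4$ together, with more general exchange polynomials \cite{Ru2}. The proofs
in \cite{LS,Ru1,Ru2} establish explicit sums over colored subpaths or compatible
gradings of a maximal Dyck path. The finite types $bc\leq 3$ are checked by direct
computation.

In this paper we prove the theorem of \cite{DK}, and with it the whole of
Conjecture \ref{conj}, by one elementary argument that is the same for all $b,c$.
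We do not solve the recursion for the cluster variables $R_n$. We replace it with
\begin{equation}\label{intro}
R_{n+1}C=\pi\big(R_n^{\,r_n}\,C\,R_{n-3}\big).
\end{equation}
Here $C=xyx^{-1}y^{-1}$, the exponent $r_n$ is $b$ or $c$, and $\pi$ erases all
words whose turning number is not $1$. There is no division or subtraction in
\eqref{intro}, so it gives the Laurent property and positivity together. To prove
\eqref{intro}, we show that $\pi$ commutes with the substitution \eqref{Ta}
(Lemma \ref{commute}), and we check the single case $n=2$ (Lemma \ref{first}).

Several ingredients have earlier sources. The notation and symmetries of Section
\ref{prelim} are those of \cite{DK}, and induction by repeated substitution is used
in \cite{LS,Ru1}. The telescoping identity \eqref{telescope} is a variant of the
one behind the proof in \cite{BR}, which is the argument closest to ours. Turning
numbers of curves are classical \cite{Wh,Re,Ch}, and similar weights on reduced
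words have been used to order free groups \cite{Su,DS}. What appears to be new is
that the turning number is conserved by the non-monomial map \eqref{Ta}, and that
it singles out the terms which must be subtracted in the telescoping identity.
Our proof does not rely on any result from these papers.

\section{Preliminaries}\label{prelim}

\subsection{The cluster variables}

Let $\Gamma$ be the free group on $x,y$. We call its elements \emph{words}, and
write them in reduced form. The ring of Laurent polynomials is
$\La=\Z[\Gamma]\subset\mathbb F$, and $\La_+$ is the set of those with non-negative
coefficients.

Fix $b,c\geq1$, and put $r_n=b$ for $n$ odd and $r_n=c$ for $n$ even. The
\emph{$(b,c)$-system} is
\begin{equation}\label{system}
R_{n+1}CR_{n-1}=1+R_n^{\,r_n}\quad(n\in\Z),\qquad CR_0=x,\quad R_1=y.
\end{equation}
It determines the $R_n\in\mathbb F$ one after another, provided that none of them
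vanishes. This will be automatic, since the right side of the recursion is nonzero
when $R_n\in\La_+$. The first few variables lie in $\La_+$:
\begin{equation}\label{small}
\begin{aligned}
CR_{-1}&=(1+x^c)y^{-1}, &\qquad R_0&=yxy^{-1},\qquad R_1=y,\\
R_2&=(1+y^b)x^{-1}, & R_3C&=(1+R_2^{\,c})y^{-1}.
\end{aligned}
\end{equation}

The map $T_a$ preserves the commutator, because
\begin{equation}\label{comm}
xyx^{-1}\cdot(1+y^a)x^{-1}\cdot xy^{-1}x^{-1}\cdot x(1+y^a)^{-1}=C.
\end{equation}
As $xyx^{-1}=Cy$, it follows that $T_{r_n}(CR_{n-1},R_n)=(CR_n,R_{n+1})$ for
$n\geq1$. The pair in Conjecture \ref{conj} is therefore $(CR_{2m},R_{2m+1})$.

\subsection{Symmetries}\label{symm}

We write $R'_n$ for the solution of the $(c,b)$-system. It is related to $R_n$ by
a translation and by a reflection.

For the translation we need to expand $(1+y^a)^{-1}$ in powers of $y$. Grade
$\Gamma$ by the sum of the exponents of $y$. Let $\hLa$ be the ring of formal
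integer combinations of words which have, for each $N$, only finitely many terms
of degree at most $N$. It contains $\La$ and the ring of Laurent series $\Z((y))$.
The substitution \eqref{Ta} defines a ring homomorphism
$$
\varphi_a:\La\to\hLa,\qquad \varphi_a(x)=xyx^{-1},\quad
\varphi_a(y)=(1+y^a)x^{-1},
$$
which fixes $C$ by \eqref{comm}. Under $\varphi_b$, the elements
$CR'_{-1}=(1+x^b)y^{-1}$, $CR'_0=x$, $R'_1=y$ and $R'_2=(1+y^c)x^{-1}$ go to
$x$, $Cy$, $R_2$ and $(1+R_2^{\,c})(Cy)^{-1}$ respectively. Thus
\begin{equation}\label{shift}
\varphi_b(R'_{k-1})=R_k
\end{equation}
for $0\leq k\leq3$. We will extend this to all $k\geq0$ in Theorem \ref{rec}.

For the reflection, note that $R_0$ and $R_1$ generate $\Gamma$ freely. Let $*$ be
the anti-automorphism of $\La$ which exchanges them. It permutes the words and
fixes $C=R_1^{-1}R_0R_1R_0^{-1}$. Applying $*$ to the $(c,b)$-system and replacing
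$n$ by $1-n$ gives the $(b,c)$-system. So if $R'_n\in\La_+$ for all $n\geq0$, then
\begin{equation}\label{reflect}
R_{1-n}=(R'_n)^*\in\La_+\qquad(n\geq0).
\end{equation}

\section{The turning number}

\subsection{Words as paths}

Read the letters $x,y,x^{-1},y^{-1}$ of a word $w\neq1$, from left to right, as
steps to the East, North, West and South. Add one step to the South-West at the
beginning, and one step to the North-East at the end. Consecutive steps of this
path are never opposite. Hence, from each step to the next, the path turns through
an angle strictly between $-180^\circ$ and $180^\circ$, counted counterclockwise.

The \emph{turning number} $\tau(w)$ is the sum of these angles, divided by
$180^\circ$. In other words, the heading of the path starts at $225^\circ$ and ends
at $225^\circ+180^\circ\,\tau(w)$. We also set $\tau(1)=0$.

\begin{example}
The headings along $yx^{-1}y^{-1}$ are
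$225^\circ,90^\circ,180^\circ,270^\circ,405^\circ$, so its turning number is $1$.
Those along $yxy^{-1}$ are $225^\circ,90^\circ,0^\circ,-90^\circ,45^\circ$, so its
turning number is $-1$.
\end{example}

Define $\pi:\hLa\to\hLa$ by
$$
\pi\Big(\sum_{w}c_w\,w\Big)=\sum_{\tau(w)=1}c_w\,w.
$$
Clearly $\pi(\La)\subset\La$ and $\pi(\La_+)\subset\La_+$.

\subsection{Conservation of the turning number}

\begin{lemma}\label{shear}
Let $P$ be a unit of $\Z((y))$, and let $\alpha_P:\La\to\hLa$ be the substitution
$x\mapsto xP$, $y\mapsto y$. For any word $w$, all words occurring in $\alpha_P(w)$
have turning number $\tau(w)$.
\end{lemma}

\begin{proof}
Powers of $y$ are fixed by $\alpha_P$. Any other word has a reduced form
$$
w=y^{a_0}x^{e_1}y^{a_1}\cdots x^{e_k}y^{a_k},\qquad
k\geq1,\quad e_i=\pm1,\quad a_i\in\Z.
$$
Put $e_0=-1$ and $e_{k+1}=1$. Then the signs $e_0,\dots,e_{k+1}$ record whether the
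successive non-vertical steps of the path, including the two added steps, point to
the right or to the left.

Since $x\mapsto xP$ and $x^{-1}\mapsto P^{-1}x^{-1}$, the effect of $\alpha_P$ is
to multiply each factor $y^{a_i}$ by $P^{(e_i+e_{i+1})/2}$. So every word in
$\alpha_P(w)$ arises from $w$ by changing some exponents $a_i$ for which
$e_i=e_{i+1}$. Such a change keeps the word reduced. Moreover, the two non-vertical
steps on either side of $y^{a_i}$ point into the same open half-plane, right or
left, and the steps of $y^{a_i}$ point along its boundary. The total turn from the
first of these two steps to the second is therefore the angle between them within
that half-plane, whatever the value of $a_i$.
\end{proof}

\begin{lemma}\label{commute}
For all $a\geq1$ and $f\in\La$, we have $\varphi_a(\pi(f))=\pi(\varphi_a(f))$.
\end{lemma}

\begin{proof}
By Lemma \ref{shear}, the automorphisms $\alpha_y$ and $\alpha_{y^{-1}}$ of
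$\Gamma$ preserve $\tau$. The automorphism $s$ which exchanges $x$ and $y$ reflects
each path in the diagonal, so it changes the sign of $\tau$. Hence
$\beta=s\,\alpha_{y^{-1}}s$, which fixes $x$ and sends $y$ to $yx^{-1}$, preserves
$\tau$.

Now take $P=y(1+y^a)^{-1}$. Applying $\alpha_y$, then $\beta$, then $\alpha_P$
gives
$$
x\mapsto xy\mapsto xyx^{-1}\mapsto xyx^{-1},\qquad
y\mapsto y\mapsto yx^{-1}\mapsto(1+y^a)x^{-1}.
$$
Thus $\varphi_a=\alpha_P\,\beta\,\alpha_y$. By Lemma \ref{shear} again, for any
word $w$, all words in $\varphi_a(w)$ have turning number $\tau(w)$.
\end{proof}

\section{A subtraction-free recursion and positivity}

\subsection{The recursion}

We begin with the case $n=2$ of \eqref{intro}.

\begin{lemma}\label{first}
For all $b,c\geq 1$, we have $R_3C=\pi\big(R_2^{\,c}\,CR_{-1}\big)$.
\end{lemma}

\begin{proof}
Put $z=R_2=x^{-1}+y^bx^{-1}$. Since $zx=1+y^b$, we have
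$z^{j+1}x^{j+1}-z^jx^j=z^jy^bx^j$. Summing over $0\leq j<c$ and using
\eqref{small}, we get
\begin{equation}\label{telescope}
R_2^{\,c}\,CR_{-1}=(z^c+z^cx^c)\,y^{-1}
=(1+z^c)\,y^{-1}+\sum_{j=0}^{c-1}z^jy^bx^jy^{-1}.
\end{equation}
For $j\geq 1$, the words of $z^j$ contain only the letters $y$ and $x^{-1}$, and
they end in $x^{-1}$. The heading along these letters is always $90^\circ$ or
$180^\circ$.

It follows that for each word of $(1+z^c)y^{-1}=R_3C$ the headings end with
$270^\circ,405^\circ$, so that $\tau=1$. For each word of $z^jy^bx^jy^{-1}$ with
$j\geq1$ they end with $90^\circ,0^\circ,-90^\circ,45^\circ$, so that $\tau=-1$.
The term $j=0$ is $y^{b-1}$, whose turning number is $-1$ if $b>1$ and $0$ if
$b=1$. Thus $\pi$ keeps the first term on the right of \eqref{telescope} and erases
the sum.
\end{proof}

\begin{thm}\label{rec}
For all $b,c\geq1$ and $n\geq3$, we have $R_n=\varphi_b(R'_{n-1})\in\La_+$ and
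\begin{equation}\label{recursion}
R_{n}C=\pi\big(R_{n-1}^{\,r_{n-1}}\,C\,R_{n-4}\big).
\end{equation}
\end{thm}

\begin{proof}
We use induction on $n$, for all pairs $(b,c)$ at once. The case $n=3$ is given by
\eqref{small}, \eqref{shift} and Lemma \ref{first}. Assume the statement up to $n$.
For the $(c,b)$-system we then have two identities in $\La$:
$$
R'_nC=\pi\big((R'_{n-1})^{r_n}\,C\,R'_{n-4}\big),\qquad
R'_nCR'_{n-2}=1+(R'_{n-1})^{r_n}.
$$
Apply $\varphi_b$ to both, and put $S=\varphi_b(R'_n)\in\hLa$. By Lemma
\ref{commute}, and since \eqref{shift} holds for $0\leq k\leq n$, we obtain
$$
SC=\pi\big(R_n^{\,r_n}\,C\,R_{n-3}\big),\qquad SCR_{n-1}=1+R_n^{\,r_n}.
$$
The first equation shows that $S\in\La_+$. The second is then an identity in
$\La\subset\mathbb F$, and it shows that $S=R_{n+1}$.
\end{proof}

\begin{example}
Let $(b,c)=(1,4)$ and $z=(1+y)x^{-1}$. Then $R_3=(1+z^4)xy^{-1}x^{-1}$, and
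$$
R_4C=\pi(R_3\,x)=\pi\big(xy^{-1}+z^3y^{-1}+z^3\big)=(x+z^3)\,y^{-1}.
$$
The eight words of $z^3$ are erased because their headings end with
$180^\circ,45^\circ$.
\end{example}

\subsection{Main theorem and the case $b=c=2$}

The following theorem contains Conjecture \ref{conj}. For $(b,c)=(2,2)$, $(1,4)$
and $(4,1)$ it is the main result of \cite{DK}.

\begin{thm}\label{main}
Let $b,c\geq1$ and $n\in\Z$. The solution $R_n$ of \eqref{system} is a Laurent
polynomial with non-negative integer coefficients in the initial data
$(x,y)=(CR_0,R_1)$, and also in the initial data $(X,Y)=(CR_1,R_2)$.
\end{thm}

\begin{proof}
By \eqref{small} and Theorem \ref{rec}, both $R_n$ and $R'_n$ lie in $\La_+$ for
$n\geq0$. By \eqref{reflect}, they do so for all $n\in\Z$.

Since $(X,Y)=T_b(x,y)$, the homomorphism $\La\to\mathbb F$ given by $x\mapsto X$,
$y\mapsto Y$ fixes $C$. It therefore takes $(R'_n)_{n\in\Z}$ to a sequence with the
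same recursion and the same initial values as $(R_{n+1})_{n\in\Z}$. Hence
$R_{n+1}=R'_n(X,Y)$, which proves the second assertion.
\end{proof}

For $b=c=2$, it is also shown in \cite{DK} that no word occurs twice. We recover
this refinement from Theorem \ref{main} with the help of the conserved quantity $K$
found there.

\begin{cor}
If $b=c=2$, then for every $n\in\Z$ all coefficients of $R_n$ are $0$ or $1$.
\end{cor}

\begin{proof}
Let $K=(R_2+x)y^{-1}=R_1R_0^{-1}+R_1^{-1}R_0^{-1}+R_1^{-1}R_0$. Then
\begin{align*}
\varphi_2(K)&=(R_3\,x+xy)(1+y^2)^{-1}\\
&=\big(xy^{-1}+R_2(1+y^2)y^{-1}+xy\big)(1+y^2)^{-1}=K.
\end{align*}
Applying $\varphi_2$ repeatedly to $R_2+CR_0=KR_1$ gives $R_{n+1}+CR_{n-1}=KR_n$
for $n\geq1$. By positivity, $R_{n+1}\leq K^nR_1$ coefficient by coefficient. The
$3^n$ terms of $K^n$ alternate between the letters $R_1^{\pm1}$ and $R_0^{\pm1}$,
so they are distinct reduced words in these free generators. This proves the claim
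for positive indices, and \eqref{reflect} gives the rest.
\end{proof}

\end{document}
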